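# Optimum Power Control over Quasi-Static MIMO Channels without Transmitter Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract**—We find the smallest outage probability of the quasi-static Rayleigh-fading channel with $t$ transmit and $r$ receive antennas, when the transmitter does not know the channel and the power constraint is long-term. For every $t$, $r$, rate, and signal-to-noise ratio there is exactly one optimal strategy: with a certain probability spread a fixed power evenly over all antennas, and otherwise stay silent. The main step is to show that every input covariance matrix is stochastically dominated by an isotropic input with random power of the same mean. As a consequence, Telatar's conjecture on the short-term problem holds for every array size whenever the outage probability is below an explicit level, which is $0.34$ for a $2\times2$ array, $0.15$ for $4\times4$, and $0.063$ for $8\times 8$. We also show that the maximal coding rate at blocklength $n$ is within $\mathcal O(n^{-1}\ln n)$ of the resulting $\epsilon$-capacity.

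## I. Introduction

When a codeword sees a single fading realization, reliability depends on how the transmitter spends its power. With perfect channel state information at the transmitter (CSIT) and a long-term power constraint, the answer is known. The outage-optimal policy was found in [2] for one antenna and in [3] for several. Yang, Caire, Durisi, and Polyanskiy [1] proved that the single-antenna policy is also second-order optimal, and asked what happens when CSIT is not perfect. With several antennas and no CSIT, however, even the first-order problem has remained unsolved.

This paper treats that case. The channel is
$$\mathbb Y=\mathbb H\mathsf X+\mathbb Z \tag{1}$$
where $\mathsf X\in\mathbb C^{t\times n}$ is the codeword. The fading matrix $\mathbb H\in\mathbb C^{r\times t}$ and the noise $\mathbb Z\in\mathbb C^{r\times n}$ are independent and have i.i.d. $\mathcal{CN}(0,1)$ entries. Only the receiver knows $\mathbb H$. For a positive semidefinite input covariance $\mathsf Q$ and a rate $R>0$, let
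$$L(\mathsf Q)\triangleq\ln\det(\mathsf I_r+\mathbb H\mathsf Q\mathbb H^\dagger),\qquad s_R(\mathsf Q)\triangleq\mathbb P[L(\mathsf Q)\ge R]. \tag{2}$$
Under the short-term power constraint $\rho>0$, the minimal outage probability is
$$P_{\rm st}(R,\rho)\triangleq1-\max_{\operatorname{tr}\mathsf Q\le\rho}s_R(\mathsf Q). \tag{3}$$

Telatar [4] conjectured that (3) is always solved by dividing the power equally among some of the antennas. After partial results in [5], [6], the case $r=1$ was proved by Abbe, Huang, and Telatar [7]. For $r>1$, Li, Yan, and Gu [8] reported a counterexample with two transmit antennas, so some restriction on the conjecture is to be expected. The case of practical interest is small outage probability, where one expects the isotropic input $\mathsf Q=(\rho/t)\mathsf I_t$ to be optimal. Lacking a proof, the finite-blocklength analysis in [9] leaves the $\epsilon$-capacity as an optimization over $\mathsf Q$ and treats isotropic codebooks separately.

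Under a long-term constraint, different codewords may have different covariance matrices. The problem becomes
$$P_{\rm lt}(R,\rho)\triangleq1-\sup_{\mathbb E[\operatorname{tr}\mathbb Q]\le\rho}\mathbb E[s_R(\mathbb Q)] \tag{4}$$
where $\mathbb Q$ is a random covariance matrix independent of $\mathbb H$. We solve (4) for all values of the parameters. Let $q_R(\pi)\triangleq s_R((\pi/t)\mathsf I_t)$, and let $\omega_0=\omega_0(R)$ be the positive solution of $\pi q_R'(\pi)=q_R(\pi)$, which we show to be unique. We prove that
$$1-P_{\rm lt}(R,\rho)=\hat q_R(\rho)\triangleq\begin{cases}(\rho/\omega_0)\,q_R(\omega_0),&\rho<\omega_0\\ q_R(\rho),&\rho\ge\omega_0.\end{cases} \tag{5}$$
Thus it never helps to switch off some of the antennas or to power them unequally. It can only help to switch off all of them, part of the time.

Three further results follow.

1. For every $r$ and $t$, the isotropic input is the unique solution of Telatar's problem (3) whenever $P_{\rm st}\le\epsilon_{rt}$. The level $\epsilon_{rt}$ is explicit and depends only on the product $rt$. We do not settle (3) above this level.
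2. The ratio of success probability to transmit power is maximized by an isotropic input, as conjectured by Belmega and Lasaulce [10].
3. The maximal coding rate under the long-term constraint is $C_\epsilon+\mathcal O(n^{-1}\ln n)$, where $C_\epsilon$ is determined by (5). The $\sqrt{n^{-1}\ln n}$ term found in [1] under perfect CSIT is absent.

*Proof Techniques:* We compare $\mathsf Q$ with an isotropic input whose power is random, chosen so that the total received energy has the same law in the two cases. The comparison reduces to a correlation inequality for the eigenvalues of a Wishart matrix of fixed trace. We prove that inequality by Harris's method of monotone Markov chains [11], applied to the up–down chain on partitions studied in [12]. Monotonicity of the down step of this chain is due to Bufetov and Gorin [13]; we give a proof that covers both steps. The remaining scalar problem is solved by a tangent-line argument like that of [1, Lemma 2], with Prékopa's theorem [14] providing the required shape of $q_R$. The finite-blocklength converse uses an auxiliary channel that depends on the codeword covariance, as in [9].

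Section II deals with the outage probability and Section III with the coding rate. Section IV lists what remains open.

*Notation:* Put $m\triangleq\min\{r,t\}$, $\alpha\triangleq|r-t|$, and $N\triangleq rt$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm. The vector $\boldsymbol\lambda(\mathsf A)$ lists the $m$ largest eigenvalues of $\mathsf A$ in decreasing order, and $\Delta(\boldsymbol x)\triangleq\prod_{i<j}(x_i-x_j)$. For vectors in decreasing order with equal sums, $\boldsymbol x\succeq\boldsymbol y$ ($\boldsymbol x$ majorizes $\boldsymbol y$) means that $\sum_{i\le k}x_i\ge\sum_{i\le k}y_i$ for all $k$. A function is Schur-convex if it is nondecreasing in this order, and Schur-concave if it is nonincreasing. Symmetric convex functions are Schur-convex [16]. The density and the distribution function of the Gamma law with shape $N$ and unit scale are $g$ and $G$.

## II. The Minimal Outage Probability

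We use two standard facts about $\mathbb H$ (see, e.g., [4], [17]). First, $S\triangleq\|\mathbb H\|^2$ has density $g$ and is independent of $\mathbb U\triangleq\mathbb H/\|\mathbb H\|$. Second, $\boldsymbol\lambda(\mathbb H\mathbb H^\dagger)$ has density proportional to
$$\Delta(\boldsymbol\lambda)^2\prod_{k=1}^m\lambda_k^{\alpha}e^{-\lambda_k} \tag{6}$$
and the corresponding right singular vectors can be taken to form a uniformly distributed orthonormal frame $(\boldsymbol V_1,\dots,\boldsymbol V_m)$ in $\mathbb C^t$, independent of the eigenvalues.

Hence $\boldsymbol\lambda(\mathbb H\mathbb H^\dagger)=S\boldsymbol\Theta$, with $\boldsymbol\Theta$ independent of $S$. The law $\mu$ of $\boldsymbol\Theta$ has density proportional to $\Delta(\boldsymbol\theta)^2\prod_k\theta_k^\alpha$ on
$$\mathcal S\triangleq\Big\{\boldsymbol\theta:\ \theta_1\ge\dots\ge\theta_m\ge0,\ \sum\nolimits_k\theta_k=1\Big\}.$$

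**Theorem 1.** *Let $r,t\ge1$ and $R,\rho>0$. The equation $\pi q_R'(\pi)=q_R(\pi)$ has a unique positive solution $\omega_0$, and (5) holds. The supremum in (4) is attained by exactly one distribution. With $\omega\triangleq\max\{\rho,\omega_0\}$, it is*
$$\mathbb P\Big[\mathbb Q=\frac\omega t\mathsf I_t\Big]=\frac\rho\omega,\qquad\mathbb P[\mathbb Q=\mathsf 0]=1-\frac\rho\omega. \tag{7}$$

Theorem 1 rests on the following comparison. Let $\mathbb H'$ be an independent copy of $\mathbb H$, and define
$$\Pi_{\mathsf Q}\triangleq t\,\frac{\operatorname{tr}(\mathbb H'\mathsf Q\mathbb H'^\dagger)}{\|\mathbb H'\|^2}.$$
By unitary invariance, $\mathbb E[\Pi_{\mathsf Q}]=\operatorname{tr}\mathsf Q$.

**Theorem 2.** *For every positive semidefinite $\mathsf Q$ and every bounded continuous Schur-concave function $\phi$,*
$$\mathbb E\big[\phi(\boldsymbol\lambda(\mathbb H\mathsf Q\mathbb H^\dagger))\big]\le\mathbb E\Big[\phi\Big(\frac{\Pi_{\mathsf Q}}t\,\boldsymbol\lambda(\mathbb H\mathbb H^\dagger)\Big)\Big]. \tag{8}$$
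*In particular, for every $R>0$,*
$$s_R(\mathsf Q)\le\mathbb E[q_R(\Pi_{\mathsf Q})]. \tag{9}$$

*Remark 1:* The law of $\Pi_{\mathsf Q}$ depends neither on $\phi$ nor on $R$, and $\Pi_{a\mathsf Q}=a\Pi_{\mathsf Q}$ for $a\ge0$. Suppose that $\mathbb H$ is multiplied by a random scalar gain, such as shadowing, about which the transmitter has arbitrary side information. If the gain and the side information are independent of $\mathbb H$, conditioning on them in (9) shows that isotropic inputs with power control are still optimal.

It is useful to see informally why (8) should hold. The two sides involve eigenvalue vectors whose sums have the same law. For $m=1$ there is a single eigenvalue, and (8) is an equality. For $m>1$, an anisotropic input favors some directions, so it should divide a given received energy less evenly among the eigenvalues. Indeed, it reweights $\mu$ by a Schur-convex factor. To conclude that such a reweighting lowers the mean of every Schur-concave function, we need a correlation inequality for $\mu$. We establish this first.

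### A. Proof of Theorem 2

**Lemma 3.** *If $a$ and $b$ are continuous Schur-convex functions on $\mathcal S$, then*
$$\mathbb E[a(\boldsymbol\Theta)b(\boldsymbol\Theta)]\ge\mathbb E[a(\boldsymbol\Theta)]\,\mathbb E[b(\boldsymbol\Theta)].$$

*Proof:* The case $m=1$ is trivial, so let $m\ge2$. For an integer $d\ge\binom m2$, let $\mathcal L_d$ be the set of integer vectors $\ell_1>\dots>\ell_m\ge0$ with sum $d$. Let $\mu_d$ be the probability distribution on $\mathcal L_d$ proportional to
$$w(\boldsymbol\ell)\triangleq\Delta(\boldsymbol\ell)^2\prod_{i=1}^m\frac{(\ell_i+\alpha)!}{\ell_i!}.$$
Up to a factor depending only on $d$, this weight equals $\Delta(\boldsymbol\ell/d)^2\prod_i\prod_{j=1}^\alpha(\ell_i/d+j/d)$. By convergence of Riemann sums, the law of $\boldsymbol\ell/d$ under $\mu_d$ tends weakly to $\mu$. It therefore suffices to prove the inequality for Schur-convex functions $a,b$ on $\mathcal L_d$ under $\mu_d$.

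We first construct a Markov chain that is reversible with respect to $\mu_d$. For $\sigma=\pm1$, put $c_+\triangleq\alpha+1$, $c_-\triangleq0$, and $z_d^\sigma\triangleq d+mc_\sigma+\sigma\binom m2$. For $\boldsymbol\ell\in\mathcal L_d$ (with $d>\binom m2$ if $\sigma=-1$), define
$$p_i^\sigma(\boldsymbol\ell)\triangleq\frac{\ell_i+c_\sigma}{z_d^\sigma}\prod_{j\ne i}\Big(1+\frac\sigma{\ell_i-\ell_j}\Big). \tag{10}$$
All factors in (10) are nonnegative. Moreover, $p_i^\sigma(\boldsymbol\ell)>0$ exactly when $\boldsymbol\ell+\sigma\boldsymbol e_i\in\mathcal L_{d+\sigma}$, where $\boldsymbol e_i$ is the $i$th unit vector. The rational function
$$(x+c_\sigma)\prod_j\Big(1+\frac{\sigma}{x-\ell_j}\Big)$$
has residue $\sigma z_d^\sigma p_i^\sigma(\boldsymbol\ell)$ at $x=\ell_i$, and the coefficient of $1/x$ in its expansion at infinity is $\sigma z_d^\sigma$. Hence $\sum_ip_i^\sigma(\boldsymbol\ell)=1$.

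Call the move from $\boldsymbol\ell$ to $\boldsymbol\ell+\sigma\boldsymbol e_i$ with probability $p_i^\sigma(\boldsymbol\ell)$ an *up step* if $\sigma=1$ and a *down step* if $\sigma=-1$. The product in (10) equals $\Delta(\boldsymbol\ell+\sigma\boldsymbol e_i)/\Delta(\boldsymbol\ell)$. For every allowed up step, this gives
$$z_d^+\,w(\boldsymbol\ell)\,p_i^+(\boldsymbol\ell)=z_{d+1}^-\,w(\boldsymbol\ell+\boldsymbol e_i)\,p_i^-(\boldsymbol\ell+\boldsymbol e_i). \tag{11}$$

Let $K$ be the kernel on $\mathcal L_d$ that performs an up step followed by a down step. By (11), $w(\boldsymbol\ell)K(\boldsymbol\ell,\boldsymbol\ell')$ is symmetric, so $K$ is reversible with respect to $\mu_d$. It is aperiodic because $K(\boldsymbol\ell,\boldsymbol\ell)>0$. It is irreducible because, by moving units to the first coordinate, every state leads to the state with $\ell_j=m-j$ for all $j\ge2$. Finally, a transition of $K$ changes $\boldsymbol\ell$ by $\boldsymbol e_i-\boldsymbol e_j$, so *consecutive states are always comparable* in the majorization order.

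We next show that each step preserves this order. Write $P_k^\sigma\triangleq\sum_{i\le k}p_i^\sigma$. We claim that
$$\boldsymbol\ell\succeq\boldsymbol\ell'\ \text{ and }\ \sum_{i\le k}\ell_i=\sum_{i\le k}\ell_i'\quad\Longrightarrow\quad\sigma P_k^\sigma(\boldsymbol\ell)\ge\sigma P_k^\sigma(\boldsymbol\ell'). \tag{12}$$
This is clear for $k=m$, so let $k<m$. Under the hypothesis, the first $k$ entries of $\boldsymbol\ell$ majorize those of $\boldsymbol\ell'$, and the same holds for the last $m-k$ entries. In particular $\ell_k>\ell_{k+1}\ge\ell'_{k+1}$, so
$$\boldsymbol\ell''\triangleq(\ell_1,\dots,\ell_k,\ell'_{k+1},\dots,\ell'_m)\in\mathcal L_d.$$
On $x\ge1$, the function $\ln(1+1/x)$ is convex and $\ln(1-1/x)$ is concave. Thus $\prod_i(1+1/x_i)$ is Schur-convex and $\prod_i(1-1/x_i)$ is Schur-concave. We pass from $\boldsymbol\ell'$ to $\boldsymbol\ell$ in two stages.

- From $\boldsymbol\ell'$ to $\boldsymbol\ell''$, only the first $k$ entries change. For $j>k$, they enter $p_j^\sigma$ only through $\prod_{i\le k}\big(1-\sigma/(\ell_i-\ell_j)\big)$. Hence $\sigma p_j^\sigma$ does not increase. Since $P_k^\sigma=1-\sum_{j>k}p_j^\sigma$, the quantity $\sigma P_k^\sigma$ does not decrease.
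- From $\boldsymbol\ell''$ to $\boldsymbol\ell$, only the last $m-k$ entries change. For $i\le k$, they enter $p_i^\sigma$ only through $\prod_{j>k}\big(1+\sigma/(\ell_i-\ell_j)\big)$. Hence $\sigma p_i^\sigma$ does not decrease, and neither does $\sigma P_k^\sigma$.

This proves (12).

Now let $\boldsymbol\ell\succeq\boldsymbol\ell'$, and drive a step from both states by one uniform variable $U$ on $(0,1)$, changing the first coordinate $k$ for which $P_k^\sigma\ge U$. The $k$th partial sum of each state then changes by $\sigma\mathbb 1\{U\le P_k^\sigma\}$. If the two $k$th partial sums differ before the step, they differ by at least one, and their order cannot be reversed. If they are equal, their order is preserved by (12). So both steps preserve majorization, and $K$ maps Schur-convex functions to Schur-convex functions.

To finish, let $(\boldsymbol\ell,\boldsymbol\ell')$ have law $\mu_d(\boldsymbol\ell)K(\boldsymbol\ell,\boldsymbol\ell')$, and put $a_j\triangleq K^ja$. By reversibility,
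$$\mathbb E_{\mu_d}[(a_j-a_{j+1})b]=\tfrac12\,\mathbb E\big[(a_j(\boldsymbol\ell)-a_j(\boldsymbol\ell'))(b(\boldsymbol\ell)-b(\boldsymbol\ell'))\big]\ge0.$$
The inequality holds because $\boldsymbol\ell$ and $\boldsymbol\ell'$ are comparable and both $a_j$ and $b$ are Schur-convex. Summing over $j\ge0$ and using $a_j\to\mathbb E_{\mu_d}[a]$ completes the proof. ∎

We now prove Theorem 2. Both sides of (8) are continuous in $\mathsf Q$, so we may assume that $\mathsf Q$ is positive definite. The law of $\mathbb H\mathsf Q^{1/2}$ has density proportional to $\exp(\|\mathsf B\|^2-\operatorname{tr}(\mathsf B\mathsf Q^{-1}\mathsf B^\dagger))$ with respect to the law of $\mathbb H$. By (6), $\boldsymbol\lambda(\mathbb H\mathsf Q\mathbb H^\dagger)$ therefore has density proportional to
$$h(\boldsymbol\lambda)\,\Delta(\boldsymbol\lambda)^2\prod_k\lambda_k^\alpha,\qquad h(\boldsymbol\lambda)\triangleq\mathbb E\Big[\exp\Big(-\sum_{k=1}^m\lambda_k\boldsymbol V_k^\dagger\mathsf Q^{-1}\boldsymbol V_k\Big)\Big].$$
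The function $h$ is convex, being an average of exponentials. It is symmetric because the $\boldsymbol V_k$ are exchangeable. Hence it is Schur-convex.

Let $T\triangleq\operatorname{tr}(\mathbb H\mathsf Q\mathbb H^\dagger)$. Conditioning on $T$ and applying Lemma 3 to $h(\tau\,\cdot)$ and $-\phi(\tau\,\cdot)$, we get
$$\mathbb E\big[\phi(\boldsymbol\lambda(\mathbb H\mathsf Q\mathbb H^\dagger))\,\big|\,T=\tau\big]=\frac{\mathbb E[\phi(\tau\boldsymbol\Theta)h(\tau\boldsymbol\Theta)]}{\mathbb E[h(\tau\boldsymbol\Theta)]}\le\mathbb E[\phi(\tau\boldsymbol\Theta)]. \tag{13}$$
Since $T=S\operatorname{tr}(\mathbb U\mathsf Q\mathbb U^\dagger)$ and $S$ is independent of $\mathbb U$, the variable $T$ has the same law as $S\,\Pi_{\mathsf Q}/t$. The variables $S$, $\Pi_{\mathsf Q}$, and $\boldsymbol\Theta$ are independent. Averaging the right-hand side of (13) over the law of $T$ thus gives $\mathbb E[\phi((\Pi_{\mathsf Q}/t)S\boldsymbol\Theta)]$, which proves (8).

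For (9), take $\phi(\boldsymbol\lambda)=\chi\big(\sum_k\ln(1+\lambda_k)\big)$ with $\chi$ bounded, continuous, and nondecreasing. This $\phi$ is Schur-concave. Let $\chi$ decrease pointwise to the indicator of $[R,\infty)$. ∎

### B. Proof of Theorem 1

We drop the subscript $R$ from $q_R$.

**Lemma 4.** *The function $q$ is continuously differentiable on $(0,\infty)$, with $q'>0$. The function $\eta(\pi)\triangleq\pi q'(\pi)/q(\pi)$ decreases strictly from $\infty$ to $0$. If $\eta(\omega)\le1$, then*
$$q(\pi)\le q(\omega)+q'(\omega)(\pi-\omega),\qquad\pi\ge0. \tag{14}$$
*Equality holds only if $\pi=\omega$, or if $\pi=0$ and $\eta(\omega)=1$.*

*Proof:* Let $\Psi>0$ solve $\sum_k\ln(1+\Psi\Theta_k/t)=R$. Then $q(\pi)=\mathbb P[\pi S\ge\Psi]$, and $\Psi$ is independent of $S$. Since $xg(x)$ is bounded and continuous,
$$1-q(\pi)=\mathbb E[G(\Psi/\pi)],\qquad\pi q'(\pi)=\mathbb E\big[(\Psi/\pi)\,g(\Psi/\pi)\big]>0. \tag{15}$$

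Let $\mathbb W$ be an $m\times m$ matrix equal to $\mathbb H\mathbb H^\dagger$ or $\mathbb H^\dagger\mathbb H$. Its density on the positive definite cone is proportional to $(\det\mathsf W)^\alpha e^{-\operatorname{tr}\mathsf W}$, which is log-concave. For $u>0$,
$$q(1/u)=\mathbb P\big[\det(tu\,\mathsf I_m+\mathbb W)^{1/m}\ge tu\,e^{R/m}\big].$$
Because $\det(\cdot)^{1/m}$ is concave on the cone, this event defines a convex set of pairs $(u,\mathsf W)$. Prékopa's theorem [14] states that marginals of log-concave functions are log-concave. Hence $\varphi(u)\triangleq-\ln q(1/u)$ is convex.

We have $\eta(1/u)=u\varphi'(u)$, where $\varphi'$ is positive and nondecreasing. This proves the claim about $\eta$. Now put $\eta=\eta(\omega)$. For $\pi>0$,
$$\frac{q(\pi)}{q(\omega)}\le e^{\eta(1-\omega/\pi)}\le\Big(\frac\pi\omega\Big)^{\eta}\le1-\eta+\eta\,\frac\pi\omega.$$
The first step is the tangent inequality for $\varphi$ at $1/\omega$. The second is $1-1/x\le\ln x$, which is strict unless $x=1$. The third uses $\eta\le1$. For $\pi=0$, (14) reads $0\le q(\omega)(1-\eta)$. ∎

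By Lemma 4, $\omega_0$ exists and is unique, and $\omega=\max\{\rho,\omega_0\}$ satisfies $\eta(\omega)\le1$. Let $l(\pi)$ be the right-hand side of (14). It is affine and strictly increasing, and $l(\rho)=\hat q_R(\rho)$. By (9) and (14),
$$s_R(\mathsf Q)\le\mathbb E[q(\Pi_{\mathsf Q})]\le\mathbb E[l(\Pi_{\mathsf Q})]=l(\operatorname{tr}\mathsf Q). \tag{16}$$
Thus $\mathbb E[s_R(\mathbb Q)]\le l(\rho)$ for every admissible $\mathbb Q$, and (7) attains this bound.

It remains to prove uniqueness. If $\mathsf Q$ is not a multiple of $\mathsf I_t$, then $\Pi_{\mathsf Q}$ has no atoms, because each of its level sets is the zero set of a nonzero quadratic form in $\mathbb H'$. The second inequality in (16) is then strict. An optimal $\mathbb Q$ is therefore almost surely isotropic, its trace is almost surely a point of equality in (14), and $\mathbb E[\operatorname{tr}\mathbb Q]=\rho$. These conditions force (7). ∎

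*Remark 2:* Taking $\omega=\omega_0$ in (16) gives $s_R(\mathsf Q)/\operatorname{tr}\mathsf Q\le q(\omega_0)/\omega_0$ for $\mathsf Q\neq\mathsf 0$, with equality only at $\mathsf Q=(\omega_0/t)\mathsf I_t$. By Lemma 4, $q(\pi)/\pi$ increases up to $\omega_0$ and decreases afterwards. These are the optimality and quasi-concavity properties conjectured in [10].

### C. The Short-Term Power Constraint

When $\rho\ge\omega_0$, the distribution (7) is deterministic, so it also solves (3). We now give a condition for this that involves only the outage probability. Define $\epsilon_N\triangleq G(x_N)$, where $x_N$ is the positive solution of $xg(x)=1-G(x)$, that is, of
$$\frac{x^N}{(N-1)!}=\sum_{k=0}^{N-1}\frac{x^k}{k!}.$$

**Theorem 5.** *Let $r,t\ge1$ and $R,\rho>0$. Suppose that $P_{\rm lt}(R,\rho)\le\epsilon_{rt}$, which holds in particular if some $\mathsf Q$ with $\operatorname{tr}\mathsf Q\le\rho$ has outage probability at most $\epsilon_{rt}$. Then $\rho\ge\omega_0$, the matrix $(\rho/t)\mathsf I_t$ is the unique maximizer in (3), and $P_{\rm st}(R,\rho)=P_{\rm lt}(R,\rho)$.*

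*Proof:* Define $J$ on $[0,1]$ by $J(G(x))=xg(x)$, with $J(0)=J(1)=0$. Since $J'(G(x))=N-x$, the function $J$ is concave. The concave function $J(p)+p$ equals $0$ at $p=0$, equals $1$ at $p=1$, and has slope $-\infty$ at $p=1$. It therefore takes the value $1$ at exactly one point of $(0,1)$, namely $\epsilon_N$, and it is smaller than $1$ on $[0,\epsilon_N)$.

Put $p_0\triangleq1-q(\omega_0)$. By (15) and Jensen's inequality,
$$1-p_0=\omega_0q'(\omega_0)=\mathbb E[J(G(\Psi/\omega_0))]\le J(p_0).$$
Hence $p_0\ge\epsilon_N$. If $\rho<\omega_0$, then (5) gives $P_{\rm lt}>p_0\ge\epsilon_N$, contrary to the hypothesis. So $\rho\ge\omega_0$, and Theorem 1 gives the remaining claims. ∎

Table I lists some values. The level decreases slowly with the array size. Indeed, $J(p)=\mathbb E[(N-S)\mathbb 1\{G(S)\le p\}]$ and $\mathbb E[e^{u(N-S)}]\le e^{Nu^2/2}$ for $u\ge0$. Jensen's inequality then gives $J(p)\le p\sqrt{2N\ln(1/p)}$, so $\epsilon_N$ is at least of order $(N\ln N)^{-1/2}$.

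**Table I.** Outage level up to which the isotropic input is optimal at every rate and SNR (rounded down).

| Array | $2\times2$ | $4\times4$ | $8\times8$ | $16\times16$ | $32\times32$ | $64\times64$ |
|---|---|---|---|---|---|---|
| $\epsilon_{rt}$ | 0.34 | 0.15 | 0.063 | 0.027 | 0.012 | 0.005 |

## III. The Maximal Channel Coding Rate

An $(n,M,\epsilon)_{\rm lt}$ code for (1) has two parts:

1. codewords $\mathsf C_1,\dots,\mathsf C_M\in\mathbb C^{t\times n}$ with $M^{-1}\sum_j\|\mathsf C_j\|^2\le n\rho$;
2. a decoder that observes $(\mathbb Y,\mathbb H)$ and errs with probability at most $\epsilon$ for a uniformly distributed message.

Let $R^*_{\rm lt}(n,\epsilon)$ be the supremum of $n^{-1}\ln M$ over such codes. Define $R^*_{\rm st}(n,\epsilon)$ in the same way, with $\|\mathsf C_j\|^2\le n\rho$ required for every $j$.

**Theorem 6.** *For all $r,t\ge1$, $\rho>0$, and $0<\epsilon<1$, the equation $\hat q_R(\rho)=1-\epsilon$ has a unique solution $R=C_\epsilon$, and*
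$$R^*_{\rm lt}(n,\epsilon)=C_\epsilon+\mathcal O\Big(\frac{\ln n}n\Big). \tag{17}$$
*If $\epsilon\le\epsilon_{rt}$, then $C_\epsilon$ is the $\epsilon$-quantile of $L((\rho/t)\mathsf I_t)$, and $R^*_{\rm st}(n,\epsilon)$ also satisfies (17).*

*Remark 3:* For the short-term constraint, a remainder of this order was obtained in [9]. The new content in that case is the value of $C_\epsilon$.

The contrast with [1] has a simple explanation. Channel inversion places the mutual information of every transmitted codeword just above the rate, so a margin against the noise is needed. Without CSIT, the mutual information has a smooth distribution. The noise then helps about as often as it hurts, and its effect cancels to first order. Lemma 7 below makes this precise.

We begin with the dependence of $\hat q_R$ on $R$. If $\lambda_1,\dots,\lambda_m$ are the largest eigenvalues of $e^v\mathbb H\mathsf Q\mathbb H^\dagger$, then
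$$1-e^{-L(e^v\mathsf Q)}\le\frac{d}{dv}L(e^v\mathsf Q)=\sum_k\frac{\lambda_k}{1+\lambda_k}\le m. \tag{18}$$
Together with (4) and (5), this gives, for $\delta>0$,
$$\hat q_R\big(\rho e^{-\delta/(1-e^{-R})}\big)\le\hat q_{R+\delta}(\rho)\le\hat q_R\big(\rho e^{-\delta/m}\big).$$
The function $\hat q_R(\cdot)$ is concave by (4), vanishes at zero, and has a continuous positive derivative by Lemma 4. Hence $\hat q_R(\rho)$ is continuous and strictly decreasing in $R$. It tends to $1$ as $R\to0$. It tends to $0$ as $R\to\infty$, since $\mathbb E[L(\mathbb Q)]\le r\ln(1+\rho)$. So $C_\epsilon$ is well defined, and for some $c_0>0$ and all small $\delta>0$,
$$\hat q_{C_\epsilon+\delta}(\rho)\le1-\epsilon-c_0\delta,\qquad\hat q_{C_\epsilon-\delta}(\rho)\ge1-\epsilon+c_0\delta. \tag{19}$$

Both parts of the proof use the same log-likelihood ratio. Let $P^{\mathsf Q}$ be the conditional law of $\mathbb Y$ given $\mathbb H$ under which the columns are i.i.d. $\mathcal{CN}(\mathbf 0,\mathsf I_r+\mathbb H\mathsf Q\mathbb H^\dagger)$. Put $\imath_{\mathsf Q}\triangleq\ln(dP_{\mathbb Y|\mathsf X,\mathbb H}/dP^{\mathsf Q})$, and assume that the columns of $\mathsf X$ lie in the range of $\mathsf Q$.

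Let $\lambda_k$ and $\boldsymbol u_k$, $k\le m$, be the leading eigenvalues and orthonormal eigenvectors of $\mathbb H\mathsf Q\mathbb H^\dagger$, with $\boldsymbol u_k$ chosen as a function of $\mathbb U$. Define the row vectors $\boldsymbol z_k\triangleq\boldsymbol u_k^\dagger\mathbb Z$ and $\boldsymbol a_k\triangleq\boldsymbol u_k^\dagger\mathbb H\mathsf X/\sqrt{\lambda_k}$, with $\boldsymbol a_k=\mathbf 0$ if $\lambda_k=0$. These depend on $\mathbb H$ only through $\mathbb U$. Expanding the Gaussian densities gives
$$\frac{\imath_{\mathsf Q}}n=L(\mathsf Q)+\Xi(\boldsymbol\xi),\qquad\Xi(\boldsymbol\xi)\triangleq\sum_{k=1}^m\Big(\frac{\sqrt{\lambda_k}}{1+\lambda_k}\xi_k+\frac{\lambda_k}{1+\lambda_k}\xi_{m+k}\Big) \tag{20}$$
where
$$\xi_k=\frac2n\operatorname{Re}(\boldsymbol a_k\boldsymbol z_k^\dagger),\qquad\xi_{m+k}=\frac{\|\boldsymbol a_k\|^2-\|\boldsymbol z_k\|^2}n. \tag{21}$$

**Lemma 7.** *For each compact interval $\mathcal I\subset(0,\infty)$ there is a constant $c$ with the following property. For every positive semidefinite $\mathsf Q$, every $R\in\mathcal I$, and every square-integrable random vector $\boldsymbol\xi\in\mathbb R^{2m}$ such that $(\boldsymbol\xi,\mathbb U)$ is independent of $S$,*
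$$\big|\mathbb P[L(\mathsf Q)+\Xi(\boldsymbol\xi)\ge R]-s_R(\mathsf Q)\big|\le c\,\mathbb E\big[\|\mathbb E[\boldsymbol\xi\mid\mathbb U]\|+\|\boldsymbol\xi\|^2\big].$$

*Proof:* See the Appendix. ∎

In the next two subsections, the constants implied by $\mathcal O(\cdot)$ are uniform over codes and over $R\in[C_\epsilon/2,2C_\epsilon]$.

### A. Proof of the Converse Part

Consider an $(n,M,\epsilon)_{\rm lt}$ code and put $\mathsf Q_j\triangleq\mathsf C_j\mathsf C_j^\dagger/n$. At most a fraction $\rho/n$ of the codewords have $\operatorname{tr}\mathsf Q_j>n$.

For each other codeword, round the real and imaginary parts of the entries of $\mathsf Q_j$ to multiples of $\delta\triangleq1/(2t^2n)$, keeping the matrix Hermitian, and add $t\delta\,\mathsf I_t$. The result $\hat{\mathsf Q}_j$ is such that $\hat{\mathsf Q}_j-\mathsf Q_j$ is positive semidefinite with trace at most $1/n$. The set $\mathcal Q$ of all matrices that can arise in this way has size polynomial in $n$.

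Let $\imath$ be the log-likelihood ratio of the channel with respect to the mixture $|\mathcal Q|^{-1}\sum_{\mathsf Q\in\mathcal Q}P^{\mathsf Q}$. Under this mixture the decoder is correct with probability $1/M$. As in the meta-converse [15], it follows that for every $\gamma$,
$$1-\epsilon\le\mathbb P[\imath\ge\gamma]+e^\gamma/M. \tag{22}$$

When a codeword with $\operatorname{tr}\mathsf Q_j\le n$ is sent, $\imath\le\imath_{\hat{\mathsf Q}_j}+\ln|\mathcal Q|$. Since $\hat{\mathsf Q}_j-\mathsf Q_j$ is positive semidefinite, (20) applies with $\|\boldsymbol a_k\|^2\le n$. Replacing $\xi_{m+k}$ by $1-\|\boldsymbol z_k\|^2/n$ can therefore only increase (20). The resulting vector $\boldsymbol\xi$ has conditional mean zero given $\mathbb U$, and $\mathbb E\|\boldsymbol\xi\|^2\le3m/n$.

Take $\gamma=nR+\ln|\mathcal Q|$. Applying Lemma 7 to each codeword, and Theorem 1 to the empirical distribution of the $\hat{\mathsf Q}_j$ (with $\hat{\mathsf Q}_j=\mathsf 0$ for the excluded codewords), we obtain
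$$\mathbb P[\imath\ge\gamma]\le\hat q_R(\rho+1/n)+\mathcal O(1/n)\le\hat q_R(\rho)+\mathcal O(1/n).$$
The last step uses the concavity of $\hat q_R$.

Choose $R=C_\epsilon+c_1/n$ with $c_1$ a large constant. For large $n$, (19) and (22) give $e^\gamma/M\ge1/n$. Hence $\ln M\le nC_\epsilon+\mathcal O(\ln n)$. The same bound holds for $R^*_{\rm st}$, since $R^*_{\rm st}\le R^*_{\rm lt}$.

### B. Proof of the Achievability Part

Let $R=C_\epsilon-c_2/n$, and let $\omega=\max\{\rho,\omega_0(R)\}$. By (5) and (19),
$$\frac\rho\omega\,q_R(\omega)\ge1-\epsilon+\frac{c_0c_2}n. \tag{23}$$
In particular $\rho\le\omega\le\rho/(1-\epsilon)$. Put $\mathsf Q=(\omega/t)\mathsf I_t$ and $M=\lfloor e^{nR}/n^2\rfloor$.

Draw $\lfloor M\rho/\omega\rfloor$ *active* codewords independently. Each has i.i.d. $\mathcal{CN}(0,\omega/t)$ entries, conditioned on the event $n\omega-1\le\|\mathbb X\|^2\le n\omega$. Set the other codewords to zero. Every such codebook meets the long-term constraint. The decoder outputs the unique active codeword with $\imath_{\mathsf Q}\ge nR$, and declares an error if there is none or more than one.

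Without the conditioning, $e^{\imath_{\mathsf Q}}$ has mean one over the codeword for every fixed $(\mathbb Y,\mathbb H)$. The conditioning event has probability at least a constant times $n^{-1/2}$. By Markov's inequality and the union bound, some wrong codeword passes the test with probability at most $\mathcal O(\sqrt n)Me^{-nR}=\mathcal O(n^{-3/2})$.

Now suppose that an active codeword $\mathbb X$ is sent. Its law is invariant under unitary maps of $\mathbb C^{tn}$. Given $\mathbb U$, we therefore have $\|\boldsymbol a_k\|^2=(t/\omega)\|\mathbb X\|^2B$, where $B$ is independent of $\|\mathbb X\|$ and has the $\mathrm{Beta}(n,n(t-1))$ law ($B=1$ if $t=1$). So $\|\boldsymbol a_k\|^2/n$ has conditional mean $1+\mathcal O(1/n)$ and conditional variance $\mathcal O(1/n)$. The vector (21) then satisfies $\|\mathbb E[\boldsymbol\xi\mid\mathbb U]\|=\mathcal O(1/n)$ and $\mathbb E\|\boldsymbol\xi\|^2=\mathcal O(1/n)$.

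By Lemma 7, the transmitted codeword passes the test with probability at least $q_R(\omega)-\mathcal O(1/n)$. Averaged over codebooks, the probability of correct decoding is thus at least $(\rho/\omega)q_R(\omega)-\mathcal O(1/n)$. By (23), this exceeds $1-\epsilon$ if $c_2$ is a large constant and $n$ is large. Some codebook does at least as well as the average, which proves (17).

If $\epsilon\le\epsilon_{rt}$, Theorem 5 gives $\rho\ge\omega_0$ at both rates $R$ and $C_\epsilon$. Then $\omega=\rho$, so the code meets the short-term constraint, and $q_{C_\epsilon}(\rho)=1-\epsilon$. This completes the proof of Theorem 6. ∎

## IV. Conclusion

For the i.i.d. Rayleigh quasi-static channel without CSIT, we have found the optimal power control under a long-term constraint for every array size, rate, and SNR. It is isotropic on–off signaling, and it is optimal at finite blocklength up to $\mathcal O(n^{-1}\ln n)$. For outage probabilities up to $\epsilon_{rt}$ the transmitter is always on. In that range Telatar's conjecture holds with all antennas active, and a long-term constraint gives no gain in $\epsilon$-capacity over a short-term one.

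Three questions remain.

- For $\rho<\omega_0$, the short-term problem (3) is not solved here. Inequality (9) still applies, and bounds it by a problem that involves only the isotropic curve $q_R$.
- If a codeword spans several independent fading blocks, Theorem 2 can be applied to one block at a time, so isotropic inputs with random powers remain optimal under a long-term constraint. We have not shown that these powers should be equal across blocks. See [18] for recent work on power allocation in block fading.
- Lemma 3 uses the eigenvalue density (6). Spatially correlated or Rician fading would require a different correlation inequality.

## Appendix: Proof of Lemma 7

Condition on $(\mathbb U,\boldsymbol\xi)$. The variable $V\triangleq\ln S$ has density $p_V(v)=e^{Nv-e^v}/(N-1)!$, which is bounded and has a bounded derivative. Each $\lambda_k$ equals $e^V$ times a function of $\mathbb U$. If all these functions vanish, both events in the lemma are impossible and there is nothing to prove.

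Otherwise, regard $L$ and $\Xi$ as functions of $v$. Then $L$ increases from $0$ to $\infty$, satisfies (18), and has $0\le L''\le m$. Also $|\Xi|\le\|\boldsymbol\xi\|_1$ and $|\Xi'|\le\|\boldsymbol\xi\|_1$, where $\|\cdot\|_1$ is the $\ell_1$ norm. Let $v_0$ solve $L(v_0)=R$. Put $R_1\triangleq\min\mathcal I$ and $\kappa\triangleq1-e^{-R_1/2}\le R_1/2$.

Suppose first that $\|\boldsymbol\xi\|_1\le\kappa/2$. Where $L<R_1/2$, we have $L+\Xi<R$. On the half-line where $L\ge R_1/2$, we have $L'\ge\kappa$ and $(L+\Xi)'\ge\kappa/2$. Thus $L+\Xi\ge R$ exactly when $v\ge v_1$, where $L(v_1)+\Xi(v_1)=R$ and $|v_1-v_0|\le\|\boldsymbol\xi\|_1/\kappa$. Taylor's theorem gives
$$v_1=v_0-\frac{\Xi(v_0)}{L'(v_0)}+\mathcal O(\|\boldsymbol\xi\|^2)$$
and therefore
$$\mathbb P[L+\Xi\ge R\mid\mathbb U,\boldsymbol\xi]=\mathbb P[L\ge R\mid\mathbb U]+\frac{p_V(v_0)}{L'(v_0)}\,\Xi(v_0)+\mathcal O(\|\boldsymbol\xi\|^2). \tag{24}$$
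The implied constant depends only on $\mathcal I$, $r$, and $t$.

If $\|\boldsymbol\xi\|_1>\kappa/2$, then (24) holds with a larger constant, because each of its other terms is $\mathcal O(1+\|\boldsymbol\xi\|)=\mathcal O(\|\boldsymbol\xi\|^2)$.

The term containing $\Xi(v_0)$ in (24) is linear in $\boldsymbol\xi$, with bounded coefficients that depend only on $\mathbb U$. Averaging over $\boldsymbol\xi$ given $\mathbb U$, and then over $\mathbb U$, proves the lemma. ∎
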